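# A short proof of Lempert's Hartogs theorem for mapping spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert proved a Hartogs theorem for holomorphic functions on spaces of maps into a Stein manifold. We give a short proof based on Fejér's theorem, partitions of unity and the maximum principle. It also removes Lempert's hypothesis that a proper holomorphic disc through the base point avoids the compact set.

## 1. Introduction

Let $M$ be a Stein manifold of dimension at least $2$. Let $K\subset M$ be compact with $M'=M\setminus K$ connected, and fix a point $0\in M'$. Let $S$ be a compact smooth manifold, possibly with boundary, and let $A\subset S$ be closed. Fix a regularity class $C^k$ ($k=0,1,\dots$) or $W^{k,p}$ ($k\ge1$, $1\le p<\infty$, $kp>\dim S$). For a pointed complex manifold $(N,0)$, let $N_{S,A}$ be the complex Banach manifold of maps $(S,A)\to(N,0)$ of this class that are homotopic to the constant map.

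**Theorem.** *Let $Y$ be a complex Banach space. Every holomorphic $f\colon M'_{S,A}\to Y$ can be continued analytically along every curve $(x_t)_{0\le t\le1}$ in $M_{S,A}$ with $x_0\equiv0$.*

This means that there are neighbourhoods $V_t$ of $x_t$, holomorphic maps $f_t\colon V_t\to Y$ and $\delta>0$ such that $f_0=f$ near $x_0$, and $f_t=f_{t'}$ on $V_t\cap V_{t'}$ whenever $|t-t'|<\delta$.

### Previous results

Lempert [L2, Theorem 1.1] proved this under an extra hypothesis: if $A\neq\emptyset$, some proper holomorphic disc in $M$ passes through $0$ and avoids $K$. In 1972 Greenfield had treated continuous maps with $(M,K)=(\mathbb C^n,\{0\})$ and $A=\emptyset$; see [L2, §1]. The later papers [AI, A] concern maps into Hartogs figures. I know of no proof of Lempert's theorem other than the original one.

That proof shows that discs with boundary in a collar $\{a<u<b\}$, where $u$ is a plurisubharmonic exhaustion, form a Serre fibration over their centres [L2, §§4–6]. Most of the work goes into keeping the boundaries in the collar while the centres move. This requires:

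- the Forstnerič–Globevnik method of pushing boundaries outwards;
- a uniform estimate of harmonic measure in slit domains;
- continuous families of slit domains and of their Riemann maps;
- a quantitative control of the drift of the boundaries.

An induction over a triangulation of $S$, with a special construction near $A$, then produces discs in the mapping space.

### What is new

The proof below needs none of these constructions, and it does not use or reprove the fibration theorem. We let the boundaries drift. The distance through which the centre of a disc can be moved is controlled by a single boundary integral $I$. A partition of unity shows that if each disc of a family can separately be deformed so that $I<C$, then the family can be replaced by one with $I<C$ (Lemma 3). So it suffices to bound the infimum $\psi$ of $I$ over the deformations of *one* disc. This infimum is subharmonic, and two applications of the maximum principle bound it.

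The proper disc through $0$ is no longer needed. That hypothesis is a real restriction. For example, take $K=\{z\in\mathbb C^2:|z|=1,\ \operatorname{Re}z_1\le\frac12\}$. The minimum principle for $\operatorname{Re}z_1$ shows that every proper disc through the origin meets $K$.

### Credits and standard facts

Sliding discs, and moving a centre with an exponential multiplier (Lemma 1), are taken from [L2]. Lemma 2 is Poletsky's construction [P] (see also [BS]), and Lemma 5 is a variant of his theorem on envelopes of disc functionals. Lárusson and Poletsky [LP] introduced centre-homotopies and inserted them on short arcs of a circle. Lemma 3 combines that device with the loops used in convex integration [G, §2.4]. The property proved in Lemma 4 is one that Jöricke [J] builds into her definition of equivalent discs. All the lemmas are proved below.

Besides textbook complex analysis, we use two standard facts, both also used in [L2].

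1. $M$ embeds as a closed submanifold of some $\mathbb C^n$. It then has a pseudoconvex neighbourhood $\Omega$ with a holomorphic retraction $\rho\colon\Omega\to M$ [DG; F, Chapters 2–3].
2. A holomorphic map of pointed manifolds induces, by composition, a holomorphic map of their mapping spaces [L1].

The finite-dimensional Hartogs–Serre theorem is not used.

## 2. Discs with boundary in an open set

Let $\Delta$ be the unit disc, $\mathbb T=\partial\Delta$, and $m$ normalized arc length on $\mathbb T$. A *disc* is a continuous map $\xi\colon\overline\Delta\to\mathbb C^n$ that is holomorphic on $\Delta$. Its *centre* is $\xi(0)$. Discs form a Banach space $\mathcal A$ under the sup norm, and those with centre $0$ form a closed subspace $\mathcal A_0$. We identify points with constant discs.

Throughout, $P$ is a compact metric space and **all families are continuous**. Recall Fejér's theorem: the Fejér means of a continuous function from $\mathbb T$ to a Banach space converge to it uniformly. The averaging operators have norm $1$, so the convergence is uniform in families indexed by $P$.

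Fix an open set $G\subset\mathbb C^n$ and put $d(z)=\min\{1,\operatorname{dist}(z,\mathbb C^n\setminus G)\}$. On the open set $D=\{\xi\in\mathcal A:\xi(\mathbb T)\subset G\}$ consider the continuous function
$$
I(\xi)=-\int_{\mathbb T}\log d(\xi(\zeta))\,dm(\zeta)\ \ge 0 .
$$
The *covers* of $\xi$ are the discs $\xi^{[j]}(\zeta)=\xi(\zeta^j)$, $j\ge1$. They have the same centre and the same value of $I$ as $\xi$. A *centre-homotopy* is a path in $D$ along which the centre is fixed. Write $\xi\sim\eta$ if some cover of $\xi$ is centre-homotopic to some cover of $\eta$. This is an equivalence relation, because we can substitute a power of $\zeta$ in a centre-homotopy. Define
$$
\psi(\xi)=\inf\{I(\eta):\eta\sim\xi\}.
$$
Thus $\psi(\xi)<c$ if and only if there are $j\ge 1$ and a path $\beta\colon[0,1]\to\mathcal A_0$ with $\beta(0)=0$ such that
$$
\xi^{[j]}+\beta([0,1])\subset D,\qquad I\big(\xi^{[j]}+\beta(1)\big)<c. \tag{1}
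$$
For fixed $j$ and $\beta$, this is an open condition on $(\xi,c)$. In particular, $\psi$ is upper semicontinuous.

**Lemma 1 (moving the centre).** *Let $(\xi_p)_{p\in P}$ be a family in $D$ with $I(\xi_p)<C$. There is a family of scalar-valued discs $g_p$ with $g_p(0)=1$ and $e^{-C}|g_p|<d\circ\xi_p$ on $\mathbb T$. Hence, for $v\in\mathbb C^n$ with $|v|\le e^{-C}$, the disc $\xi_p+g_pv$ lies in $D$ and has centre $\xi_p(0)+v$.*

*Proof.* Choose $\varepsilon>0$ with $I(\xi_p)+\varepsilon<C$ for all $p$. The Fejér mean of $\log d\circ\xi_p$ of a fixed high order is within $\varepsilon$ of that function. It equals $\operatorname{Re}h_p$ on $\mathbb T$, for a family of polynomials $h_p$ with $h_p(0)=-I(\xi_p)$. Take $g_p=e^{h_p-h_p(0)}$. ∎

**Lemma 2 (from a loop of discs to a disc).** *Let $\lambda_p\in\mathcal A$ and $\varphi_{p,\omega}\in D$ be families, indexed by $p\in P$ and $\omega\in\mathbb T$, with $\varphi_{p,\omega}(0)=\lambda_p(\omega)$. For every $\varepsilon>0$ there is a family $\eta_p\in D$ with*
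$$
\eta_p(0)=\lambda_p(0),\qquad I(\eta_p)<\int_{\mathbb T} I(\varphi_{p,\omega})\,dm(\omega)+\varepsilon ,
$$
*such that $\eta_p$ is a cover of $\varphi_{p,1}$ whenever $\varphi_{p,\omega}$ is independent of $\omega$.*

*Proof.* Replace the $\mathcal A_0$-valued function $\omega\mapsto\varphi_{p,\omega}-\lambda_p(\omega)$ by a Fejér mean of high order. This keeps the discs in $D$, changes $I$ as little as we wish, and does not change the loops that are independent of $\omega$. So we may assume that
$$
\varphi_{p,\omega}=\lambda_p(\omega)+\sum_{|k|\le N}\omega^ke_{p,k}
$$
for families $e_{p,k}\in\mathcal A_0$. For $j>N$, the formula
$$
\eta_p(\zeta)=\lambda_p(\zeta)+\sum_{|k|\le N}\zeta^ke_{p,k}(\zeta^j)
$$
defines a family of discs with centres $\lambda_p(0)$. On $\mathbb T$ we have $\eta_p(\zeta)=\varphi_{p,\zeta}(\zeta^j)$. This shows that $\eta_p\in D$ and proves the assertion about covers. As $j\to\infty$,
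$$
\int_{\mathbb T} u(\zeta,\zeta^j)\,dm(\zeta)\longrightarrow\iint_{\mathbb T^2}u\,dm\,dm
$$
for every trigonometric polynomial $u$, and hence uniformly for $u$ in a compact subset of $C(\mathbb T^2)$. Apply this to $u_p(\omega,\sigma)=-\log d(\varphi_{p,\omega}(\sigma))$ and take $j$ large. ∎

The next lemma is the key step. Local deformations need not be made compatible with one another, because we can perform them one after another around a loop.

**Lemma 3 (from single discs to families).** *Let $(\xi_p)_{p\in P}$ be a family in $D$, let $c\colon P\to\mathbb R$ be continuous, and let $P_0\subset P$ be closed. Suppose that $\psi(\xi_p)<c(p)$ on $P$ and $I(\xi_p)<c(p)$ on $P_0$. Then there is a family $\eta_p\in D$ with $\eta_p(0)=\xi_p(0)$ and $I(\eta_p)<c(p)$ for all $p$, such that $\eta_p$ is a cover of $\xi_p$ for $p\in P_0$.*

*Proof.* Each $q\in P$ has an open neighbourhood $U$ on which (1) holds for $(\xi_p,c(p))$ with a single choice of $j$ and $\beta$. Take $\beta=0$ if $q\in P_0$, and take $U$ disjoint from $P_0$ otherwise. Choose a finite subcover $U_1,\dots,U_l$, with paths $\beta_1,\dots,\beta_l$. After substituting powers of $\zeta$, the same $j$ serves for all of them.

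Let $(\chi_\nu)$ be a partition of unity with $\operatorname{supp}\chi_\nu\subset U_\nu$. Divide $[0,1]$ into consecutive intervals $J_1(p),\dots,J_l(p)$ of lengths $\chi_1(p),\dots,\chi_l(p)$. For $\delta>0$ and $\omega=e^{2\pi i\tau}$, $0\le\tau\le1$, put
$$
\varphi_{p,\omega}=\xi_p^{[j]}+\sum_{\nu=1}^l\beta_\nu\Big(\min\big\{1,\ \delta^{-1}\operatorname{dist}(\tau,\mathbb R\setminus J_\nu(p))\big\}\Big).
$$
The $\nu$-th term vanishes unless $\tau$ is interior to $J_\nu(p)$. So $\varphi$ is well defined and continuous on $P\times\mathbb T$, and its values lie in the compact set
$$
\bigcup_\nu\big\{\xi_p^{[j]}+\beta_\nu(t):p\in\operatorname{supp}\chi_\nu,\ 0\le t\le1\big\}\subset D .
$$
Let $B$ be the maximum of $I$ on this set; it does not depend on $\delta$. On $J_\nu(p)$ the argument of $\beta_\nu$ equals $1$ outside a set of length at most $2\delta$. Therefore
$$
\int_{\mathbb T} I(\varphi_{p,\omega})\,dm(\omega)\le\sum_{\nu:\,\chi_\nu(p)>0}\chi_\nu(p)\,I\big(\xi_p^{[j]}+\beta_\nu(1)\big)+2lB\delta .
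$$
The sum on the right is continuous in $p$ and less than $c(p)$. So for small $\delta$ and $\varepsilon$, the integral is less than $c(p)-\varepsilon$ for all $p$. For $p\in P_0$ we have $\varphi_{p,\omega}=\xi_p^{[j]}$ for all $\omega$. Now apply Lemma 2 with the constant discs $\lambda_p=\xi_p(0)$. ∎

We draw two consequences.

**Lemma 4.** *Let $\xi_t$ and $\eta_t$, $0\le t\le1$, be paths in $D$ with $\xi_t(0)=\eta_t(0)$ for all $t$. If $\xi_0\sim\eta_0$, then $\xi_1\sim\eta_1$.*

*Proof.* Choose $C$ such that $d>e^{-C}$ on all the sets $\xi_t(\mathbb T)$ and $\eta_t(\mathbb T)$. Then $I<C$ on both paths. By uniform continuity, it suffices to show that $\xi_t\sim\eta_t$ implies $\xi_{t'}\sim\eta_{t'}$ when $\|\xi_{t'}-\xi_t\|\le e^{-C}$ and $\|\eta_{t'}-\eta_t\|\le e^{-C}$.

Let $(\theta_p)_{0\le p\le1}$ be a centre-homotopy from $\xi_t^{[j]}$ to $\eta_t^{[k]}$. Then $\psi(\theta_p)\le I(\xi_t)<C$. By Lemma 3 with $P_0=\{0,1\}$ we may assume, after changing $j$ and $k$, that $I(\theta_p)<C$ for all $p$. Lemma 1 with $v=\xi_{t'}(0)-\xi_t(0)$ gives a centre-homotopy $\theta_p+g_pv$. The discs $\theta_0+g_0v$ and $\xi_{t'}^{[j]}$ have the same centre, and both lie in the convex set
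$$
\{\alpha\in\mathcal A:|\alpha-\theta_0|<d\circ\theta_0\text{ on }\mathbb T\}\subset D .
$$
So they are centre-homotopic. In the same way, $\theta_1+g_1v$ is centre-homotopic to $\eta_{t'}^{[k]}$. ∎

**Lemma 5.** *Let $\xi_w\in D$ be a family indexed by an open subset of $\mathbb C$, with $w\mapsto\xi_w(0)$ holomorphic. Then $w\mapsto\psi(\xi_w)$ is subharmonic. In particular, the restriction of $\psi$ to constant discs is plurisubharmonic on $G$.*

*Proof.* The function is upper semicontinuous. After an affine change of $w$, it suffices to consider a family over $\overline\Delta$ and to show that $\psi(\xi_0)\le\int_{\mathbb T} c\,dm$ for every continuous $c$ on $\mathbb T$ with $c(\omega)>\psi(\xi_\omega)$.

Extend $c$ continuously to $\overline\Delta$. The inequality $c(w)>\psi(\xi_w)$ persists near $\mathbb T$. By adding a large multiple of $1-|w|$ to $c$, we arrange that it holds on $\overline\Delta$ and that $c(0)>I(\xi_0)$. Let $\eta_w$ be given by Lemma 3 with $P=\overline\Delta$ and $P_0=\{0\}$. Apply Lemma 2 to
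$$
\varphi_{t,\omega}=\eta_{t\omega},\qquad\lambda_t(w)=\xi_{tw}(0),\qquad t\in[0,1].
$$
The result is a centre-homotopy from a cover of $\xi_0$ to a disc with $I<\int_{\mathbb T} c\,dm+\varepsilon$. ∎

## 3. Lifting homotopies in $M$

Embed $M$ in $\mathbb C^n$ with the base point at the origin, and take $\rho\colon\Omega\to M$ as in fact 1. A *lift* of a path $\gamma$ is a path $\xi_t$ in $D$ such that $\xi_t(0)=\gamma(t)$ and $\xi_0$ is a constant disc. A disc is *accessible* if it is the endpoint of a lift of some path in $M$. Call $G$ *good* if, for every $b$, the function $\psi$ is bounded on the accessible discs $\xi$ with $|\xi(0)|<b$.

**Lemma 6.** *Let $G$ be good and $z_0\in G\cap M$. Put $P=[0,1]\times S$ and $P_0=(\{0\}\times S)\cup([0,1]\times A)$. If $h\colon P\to M$ is continuous and $h=z_0$ on $P_0$, then there is a family $\xi_p\in D$ with $\xi_p(0)=h(p)$ on $P$ and $\xi_p\equiv z_0$ for $p\in P_0$.*

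*In particular, taking $S$ to be a point and $A=\emptyset$, every path in $M$ starting in $G$ has a lift.*

*Proof.* Choose $C>I(z_0)$ such that $\psi<C$ on all accessible discs with centre in $h(P)$. Put $h_k(t,s)=h(kt/N,s)$ for $0\le k\le N$, with $N$ so large that $|h_{k+1}-h_k|\le e^{-C}$. We construct the required family for each $h_k$ in turn. Constant discs work for $h_0$.

Suppose that $\xi_p$ works for $h_k$. Each $\xi_{t,s}$ is accessible, through the lift $\tau\mapsto\xi_{\tau t,s}$. So $\psi(\xi_p)<C$. By Lemma 3 we may assume that $I(\xi_p)<C$; the constant discs over $P_0$ are unchanged. By Lemma 1, the family $\xi_p+g_p\cdot(h_{k+1}(p)-h_k(p))$ works for $h_{k+1}$. ∎

**Lemma 7.** *The set $G'=\rho^{-1}(M')$ is good.*

*Proof.* Choose $a>0$ with $K\subset\{|z|\le a\}$, and let $M_a=\{z\in M:|z|>a\}$. In Steps 1 and 2 we show that $G=\rho^{-1}(M_a)$ is good. Fix $b>a$, and let $C$ be the maximum of $-\log d$ on the compact set $\{z\in M:|z|=b\}\subset G$. Then $\psi\le I\le C$ on that set.

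*Step 1: $\psi(z)\le C$ for all $z\in M$ with $a<|z|\le b$.*

Let $V$ be the intersection of $M$ with the complex affine hyperplane through $z$ orthogonal to $z$. Every $y\in V$ has $|y|\ge|z|$, so $V\subset G$. Since $\dim M\ge2$, the analytic set $V$ has no isolated points. By Lemma 5, $\psi$ is plurisubharmonic on $G$. The maximum principle on $V\cap\{|y|\le b\}$ gives $\psi(z)\le C$.

(The principle holds even if $V$ is singular. Each point of $V$ is the centre of arbitrarily small nonconstant discs in $V$, so $\psi+\varepsilon|y|^2$ has no local maximum on $V$.)

*Step 2: $\psi(\xi_1)\le C$ for every lift $\xi_t$ of a path in $M$ with $|\xi_1(0)|<b$.*

Since $\Omega$ is pseudoconvex, the Kontinuitätssatz gives $\xi_t(\overline\Delta)\subset\Omega$ for all $t$. Then $\rho\circ\xi_t$ is another lift of the same path, and $\rho\circ\xi_1\sim\xi_1$ by Lemma 4. So we may assume that all the discs $\xi_t$ lie in $M$, with boundaries in $M_a$.

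Choose $0<r<1$ such that $|\xi_t(w)|>a$ for all $t$ and all $r\le|w|\le1$. The set
$$
Z=\{(t,w)\in[0,1]\times\Delta:|\xi_t(w)|>a\}
$$
is path connected. Indeed, it contains $[0,1]\times\{r\le|w|<1\}$, and by the maximum principle every component of $\{w\in\Delta:|\xi_t(w)|>a\}$ meets the annulus $r\le|w|<1$.

Let $\mu_w(\zeta)=(\zeta+w)/(1+\bar w\zeta)$. Over $Z$ we have two families in $D$: the discs $\xi_t\circ\mu_w$, and the constant discs $\xi_t(w)$. They have the same centres and coincide when $t=0$. By Lemma 4 they are equivalent at every point of $Z$. Step 1 now gives
$$
\psi(\xi_1\circ\mu_w)\le C\qquad\text{for all } w\in\Delta \text{ with } a<|\xi_1(w)|\le b .
$$
This applies at every boundary point of the open set $\{w:|w|<r,\ |\xi_1(w)|<b\}$, which contains $0$. By Lemma 5, $w\mapsto\psi(\xi_1\circ\mu_w)$ is subharmonic on $\Delta$. Hence $\psi(\xi_1)\le C$, and $G$ is good.

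*Step 3: passing from $G$ to $G'$.*

Let $D'$ and $\psi'$ be the objects defined by $G'$. Since $G\subset G'$, we have $D\subset D'$ and $\psi'\le\psi$ on $D$.

Let $\xi_t\in D'$ lift a path $\gamma$ in $M$ with $|\gamma(1)|<b$. Then $\gamma(0)\in M'$. As $M'$ is connected, we may precede $\xi_t$ by a path of constant discs in $M'$ and so assume that $\gamma(0)\in M_a$. By Lemma 6, $\gamma$ also has a lift $\eta_t\in D$. Lemma 4 for $G'$, followed by Step 2, gives
$$
\psi'(\xi_1)=\psi'(\eta_1)\le\psi(\eta_1)\le C. \qquad ∎
$$

## 4. Proof of the Theorem

Let $X=\mathbb C^n_{S,A}$, the Banach space of maps $S\to\mathbb C^n$ of the given class that vanish on $A$. It embeds continuously in $C(S,\mathbb C^n)$. By fact 2, the inclusion $M_{S,A}\to X$ is holomorphic, and $F(x)=f(\rho\circ x)$ is a holomorphic extension of $f$ to the open set $G'_{S,A}\subset X$.

Let $\mathcal A(X)$ be the Banach space of discs with values in $X$. Let $\mathcal D$ be the component of $0$ in the open set $\{\Xi\in\mathcal A(X):\Xi(\mathbb T)\subset G'_{S,A}\}$.

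**A path of discs in $X$.** Apply Lemmas 6 and 7 to $h(t,s)=x_t(s)$. We obtain a family of discs $x_t(s)+e_{t,s}$ with boundaries in a compact subset of $G'$. Here $e_{t,s}\in\mathcal A_0$, and $e_{t,s}=0$ if $t=0$ or $s\in A$.

Take a finite smooth partition of unity $(\chi_\nu)$ on $S$. Pick points $s_\nu\in\operatorname{supp}\chi_\nu$, with $s_\nu\in A$ whenever this support meets $A$. Put
$$
\Xi_t(\zeta)=x_t+\sum_\nu\chi_\nu\,e_{t,s_\nu}(\zeta).
$$
Each term of the sum is smooth on $S$ and vanishes on $A$. So $t\mapsto\Xi_t$ is a path in $\mathcal A(X)$ with $\Xi_0=0$ and $\Xi_t(0)=x_t$. If the supports are small enough, then $\Xi_t(\zeta)(s)$ is uniformly close to $x_t(s)+e_{t,s}(\zeta)$, and hence lies in $G'$ for $\zeta\in\mathbb T$. Since the path starts at $0$, it follows that $\Xi_t\in\mathcal D$ for all $t$.

**Sliding the discs.** Define $\Phi\colon\mathcal D\to Y$ by
$$
\Phi(\Xi)=\int_{\mathbb T}F(\Xi(\zeta))\,dm(\zeta).
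$$
This map is continuous and is holomorphic on complex lines, so it is holomorphic. For $\Xi$ near $0$, the mean value property gives $\Phi(\Xi)=F(\Xi(0))$. Hence, if $E\in\mathcal A(X)$ and $E(0)=0$, the holomorphic function $\Xi\mapsto d\Phi(\Xi)E$ vanishes near $0$. By the identity theorem it vanishes on $\mathcal D$. So on every ball in $\mathcal D$, the value $\Phi(\Xi)$ depends only on the centre $\Xi(0)$.

Choose $\varepsilon>0$ such that, for every $t$, the open ball $B_t$ of radius $2\varepsilon$ about $\Xi_t$ lies in $\mathcal D$. Choose $\delta>0$ such that $\|\Xi_t-\Xi_{t'}\|<\varepsilon$ when $|t-t'|<\delta$. Define
$$
V_t=\{x\in M_{S,A}:\|x-x_t\|_X<\varepsilon\},\qquad f_t(x)=\Phi(\Xi_t+x-x_t)\quad(x\in V_t).
$$
Each $f_t$ is holomorphic, and $f_0=F=f$ near $x_0$. If $|t-t'|<\delta$ and $x\in V_t\cap V_{t'}$, then the discs $\Xi_t+x-x_t$ and $\Xi_{t'}+x-x_{t'}$ both lie in $B_t$ and have centre $x$. Hence $f_t(x)=f_{t'}(x)$. This is the required analytic continuation. ∎

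## References

[A] M. Anakkar, *Complex manifolds of Sobolev mappings and a Hartogs-type theorem in loop spaces*, Complex Var. Elliptic Equ. 68 (2023), 2016–2033.

[AI] M. Anakkar and S. Ivashkovich, *Loop spaces as Hilbert–Hartogs manifolds*, Arch. Math. 115 (2020), 445–456.

[BS] S. Bu and W. Schachermayer, *Approximation of Jensen measures by image measures under holomorphic functions and applications*, Trans. Amer. Math. Soc. 331 (1992), 585–608.

[DG] F. Docquier and H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[F] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[J] B. Jöricke, *Envelopes of holomorphy and holomorphic discs*, Invent. Math. 178 (2009), 73–118; arXiv:0811.0140.

[L1] L. Lempert, *Holomorphic functions on (generalised) loop spaces*, Math. Proc. R. Ir. Acad. 104A (2004), 35–46.

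[L2] L. Lempert, *Analytic continuation in mapping spaces*, Pure Appl. Math. Q. 6 (2010), 1051–1080; arXiv:0808.1711.

[LP] F. Lárusson and E. A. Poletsky, *Plurisubharmonic subextensions as envelopes of disc functionals*, Michigan Math. J. 62 (2013), 551–565; arXiv:1201.5875.

[P] E. A. Poletsky, *Plurisubharmonic functions as solutions of variational problems*, Proc. Sympos. Pure Math. 52, Part 1, Amer. Math. Soc., 1991, 163–171.
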